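\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Cor}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Theorem]{Remark}
\theoremstyle{definition}
\newtheorem{Exa}[Theorem]{Example}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cU}{\mathcal{U}}

\title{The Number of Visits to a Half-Line:\\ A Chung--Erd\H{o}s Test for All Random Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(S_n)_{n\ge0}$ be a random walk on $\R$, and let $N_n^*$ count its visits to $(-\infty,0]$ up to time $n$. For coin tossing, Chung and Erd\H{o}s determined in 1952 which sequences exceed $N_n^*$ infinitely often.

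We solve this problem for every increment law and every sequence. The criterion is the finiteness of one generalized moment of a ladder epoch. It follows from a two-sided estimate, with absolute constants, of the probability that $N_n^*$ ever falls below a given boundary. In particular, the fraction of time that any oscillating random walk spends in a half-line has lower limit $0$ and upper limit $1$ a.s.

The last statement holds for arbitrary perturbations $S_{n-1}+\eta_n$ as well. We further give a condition, sharp in the classical cases, under which the perturbation does not change the growth of the number of visits, and we obtain the corresponding test for L\'evy processes at small times.
\end{abstract}

\section{Introduction}

Alsmeyer, Iksanov and Meiners \cite{AIM} characterized when the total number of visits of a perturbed random walk to a half-line is finite, and when it has power or exponential moments. If the underlying walk oscillates, this number is infinite, and one asks instead how fast the visits accumulate. We answer this question for all ordinary random walks and then examine the effect of a perturbation.

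\subsection{Setup}

Let $(\xi_k,\eta_k)$, $k\in\N$, be independent copies of a random vector $(\xi,\eta)$ with arbitrarily dependent components. Put $S_0:=0$ and $S_n:=\xi_1+\ldots+\xi_n$. The sequence $T_n:=S_{n-1}+\eta_n$, $n\in\N$, is the \emph{perturbed random walk (PRW)}. For $x\in\R$, we study
\[
N_n^*:=\#\{1\le k\le n:S_k\le0\},\qquad N_n(x):=\#\{1\le k\le n:T_k\le x\}.
\]
The results are expressed through the ladder epochs and a truncated mean,
\begin{gather*}
\tau^*:=\inf\{n\ge1:S_n>0\},\qquad \sigma^*:=\inf\{n\ge1:S_n\le0\},\\
A(y):=\E\min(\tau^*,y),\qquad y\in[0,\infty].
\end{gather*}
By \eqref{eq:gf} and its analogue for $\tau^*$, the laws of both epochs are determined by the numbers $\Prob\{S_n\le0\}$.

A \emph{boundary} is a function $g:\N_0\to\N_0$ with $g(0)=0$ and increments in $\{0,1\}$. We set $g(\infty):=\sup_ng(n)$. Remark~\ref{Rem:all} shows that every other sequence reduces to a boundary. Throughout, we make the
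\begin{center}
\textbf{Standing Assumption}:\quad $\Prob\{\xi=0\}<1$.
\end{center}

\subsection{Examples and Earlier Work}

The law of $N_n^*$ for fixed $n$ is classical. After the arcsine laws of L\'evy and of Erd\H{o}s and Kac \cite{EK}, it was found for all random walks by Sparre Andersen \cite{SA} and Spitzer \cite{Spitzer}. Their identities do not give the law of the process $(N_n^*)_{n\ge0}$, and the a.s.\ results known to us need special assumptions.

\begin{Exa}[{\it Coin tossing and Brownian motion}]
For simple symmetric random walk and regularly increasing $\varphi$, Chung and Erd\H{o}s \cite{CE} proved that $N_n^*\le n/\varphi(n)$ infinitely often (i.o.) iff $\sum_nn^{-1}\varphi(n)^{-1/2}=\infty$. This is the closest predecessor of our results. For related strong laws and strong approximations under moment assumptions, see \cite{Akonom,Lipschutz}. For the time spent by Brownian motion in a cone, see \cite{MW}.
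\end{Exa}

\begin{Exa}[{\it Walks without a mean}]
If $\E\xi^+=\E\xi^-=\infty$ and the walk oscillates, then $S_n/n$ has lower limit $-\infty$ and upper limit $\infty$ a.s.\ by Kesten's theorem \cite{Kesten}. Such a walk may be transient and need not have a scaling limit. Theorem~\ref{Thm:freq}, applied to $S_n-cn$, shows that for every $c\in\R$ the times at which $S_n>cn$ even have upper density one.
\end{Exa}

\begin{Exa}[{\it L\'evy processes}]
The law of the time spent in a half-line up to a fixed instant is studied in \cite[Chapter VI]{Bertoin} and, recently, in \cite{Pitters}. Theorem~\ref{Thm:Levy} describes its a.s.\ behavior near time zero.
\end{Exa}

\section{Main Results}

\subsection{Ordinary Random Walks}

The first theorem needs no assumption on the type of the walk.

\begin{Theorem}\label{Thm:bound}
Let $g$ be a boundary and $I(g):=\E A(g(\sigma^*-1))$. Then
\[
\frac1{3000}\min(1,I(g))~\le~\Prob\{N_n^*<g(n)\text{ for some }n\in\N\}~\le~I(g).
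\]
\end{Theorem}

If the walk drifts to $\infty$ or to $-\infty$, then $N_n^*$ or $n-N_n^*$, respectively, is eventually constant. The next theorem settles the remaining case.

\begin{Theorem}\label{Thm:test}
Let $(S_n)_{n\ge0}$ oscillate. For any boundary $g$, the following assertions are equivalent:
\begin{align}
&\Prob\{N_n^*<g(n)\text{ i.o.}\}>0;\label{eq:t1}\\
&g(\infty)=\infty\quad\text{and}\quad\liminf_{n\to\infty}N_n^*/g(n)=0\text{ a.s.};\label{eq:t2}\\
&\E A(g(\sigma^*))=\infty.\label{eq:t3}
\end{align}
They always hold for $g(n)=n$.
\end{Theorem}

\begin{Rem}\label{Rem:all}
Let $b(n)\le n$ be an arbitrary sequence of integers, and define the boundary $g(n):=\sup_m(b(m)-(m-n)^+)^+\ge b(n)$. If $N_n^*<g(n)$, then some $m\ge b(m)>N_n^*$ satisfies $N_m^*<b(m)$. Since $N_n^*\to\infty$, the events $\{N_n^*<b(n)\text{ i.o.}\}$ and $\{N_n^*<g(n)\text{ i.o.}\}$ coincide a.s. Thus Theorem~\ref{Thm:test} covers all sequences, monotone or not.
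\end{Rem}

\begin{Rem}
By duality, $A(k+1)$ is the renewal function of $\sigma^*$ at $k$. Hence $A(y)\asymp y/\E\min(\sigma^*,y)$, see \cite{Erickson}. So \eqref{eq:t3} fails exactly when the PRW generated by $(\sigma^*,-g(\sigma^*))$ meets the Goldie--Maller criterion for positive divergence, see \cite{GM} and \cite[Theorem 2.1]{AIM}.
\end{Rem}

\begin{Cor}\label{Cor:Spitzer}
If $n^{-1}\sum_{k\le n}\Prob\{S_k\le0\}\to\vartheta\in(0,1)$, then \eqref{eq:t3} holds iff
\[
\sum_{n\ge1}\frac1n\exp\bigg(-\sum_{g(n)<k\le n}\frac{\Prob\{S_k\le0\}}k\bigg)=\infty.
\]
This reduces to $\sum_nn^{-1}(g(n)/n)^\vartheta=\infty$ if
\begin{equation}\label{eq:reg}
\sum_{n\ge1}n^{-1}\big(\Prob\{S_n\le0\}-\vartheta\big)\quad\text{converges.}
\end{equation}
\end{Cor}

Condition \eqref{eq:reg} holds with $\vartheta=1/2$ for centered $\xi$ with finite variance \cite[XVIII.5]{Feller} and, by \eqref{eq:conc}, for symmetric $\xi$. The original Chung--Erd\H{o}s test is therefore valid for every symmetric random walk.

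\subsection{Perturbed Random Walks}

A PRW may oscillate although $(S_n)_{n\ge0}$ does not \cite[Remark 2.2]{AIM}. The frequency of its visits, however, depends only on the type of $(S_n)_{n\ge0}$.

\begin{Theorem}\label{Thm:freq}
For any $(\xi,\eta)$ and $x\in\R$, the set of limit points of $N_n(x)/n$ a.s.\ equals $\{0\}$, $\{1\}$ or $[0,1]$, according as $(S_n)_{n\ge0}$ drifts to $\infty$, drifts to $-\infty$ or oscillates. The same holds for $N_n^*/n$.
\end{Theorem}

On finer scales the perturbation can matter. Following Pruitt \cite{Pruitt}, put
\[
J(y):=\Big(\E\min(1,\xi^2/y^2)+y^{-1}\big|\E\xi\1_{\{|\xi|\le y\}}\big|\Big)^{-1},\qquad y>0.
\]
Let $J(0):=0$ and $h(n):=1+\E\min(n,J(\eta^-))$.

\begin{Theorem}\label{Thm:PRW}
Let $(S_n)_{n\ge0}$ oscillate and $x\in\R$.

\smallskip\noindent
(a) If $\E A(h(\sigma^*))<\infty$, in particular if $\E J(\eta^-)<\infty$, then
\begin{equation}\label{eq:equiv}
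\lim_{n\to\infty}N_n(x)/N_n^*=1\quad\text{a.s.}
\end{equation}
(b) Assume \eqref{eq:reg} with $\vartheta\in(0,1)$, and $\E(\xi^+)^\delta<\infty$ for some $\delta\in(0,1)$. Then \eqref{eq:equiv} holds iff
\begin{equation}\label{eq:eta}
\int_1^\infty\Prob\{\eta<-y\}^\vartheta\,\frac{{\rm d}y}y<\infty.
\end{equation}
If \eqref{eq:eta} fails, then $\limsup_{n\to\infty}N_n(x)/N_n^*=\infty$ a.s.
\end{Theorem}

Under \eqref{eq:equiv} and for unbounded $g$, the lower limit of $N_n(x)/g(n)$ is thus a.s.\ zero if \eqref{eq:t3} holds, and at least one otherwise.

\subsection{L\'evy Processes}

Let $(X_t)_{t\ge0}$ be a real L\'evy process and $\Gamma(t):=\int_0^t\1_{\{X_s\le0\}}\,{\rm d}s$. Its descending ladder time process is a possibly killed subordinator with Laplace exponent
\[
\kappa(q)=\exp\bigg(\int_0^\infty(e^{-t}-e^{-qt})\,\Prob\{X_t\le0\}\,\frac{{\rm d}t}t\bigg),
\]
see \cite[Chapter VI]{Bertoin}. Let $\cU$ be its renewal function and $\Pi$ its L\'evy measure, with the killing rate placed at $\infty$.

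\begin{Theorem}\label{Thm:Levy}
Let $0$ be regular for both $(-\infty,0)$ and $(0,\infty)$. Let $g:(0,1]\to[0,\infty)$ be nondecreasing and $1$-Lipschitz with $g(t)<t$. Then the event that $\Gamma(t)\le g(t)$ for arbitrarily small $t>0$ has probability $0$ or $1$ according as
\[
\int_{(0,1]}\cU(g(t))\,\Pi({\rm d}t)
\]
is finite or infinite. Moreover, $\liminf_{t\downarrow0}\Gamma(t)/t=0$ and $\limsup_{t\downarrow0}\Gamma(t)/t=1$ a.s.
\end{Theorem}

\subsection{Open Problems}

Outside the setting of Theorem~\ref{Thm:PRW}(b), we have only a sufficient condition for \eqref{eq:equiv}. A criterion for all $(\xi,\eta)$ remains to be found. The upper bound in Theorem~\ref{Thm:bound} is attained whenever $g(\infty)=1$, but we do not know the best constant in the lower bound.

\subsection{Notation and Overview}

We write $f\asymp\tilde f$ if $f/\tilde f$ is eventually bounded away from $0$ and $\infty$, and put
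\[
u_n:=\Prob\{\tau^*>n\},\qquad v_n:=\Prob\{\sigma^*>n\},\qquad U(k):=\sum_{i=0}^ku_i=A(k+1),
\]
with $v_\infty:=\lim_nv_n$. Sect.~\ref{sec:corr} contains the main new tool, a correlation inequality for the events $\{N_n^*\le k\}$. The theorems are proved in Sect.~\ref{sec:proofs}. The appendix collects estimates that are needed only for Theorem~\ref{Thm:PRW}.

\section{A Correlation Inequality}\label{sec:corr}

\subsection{One-Dimensional Distributions}

We use the identities of Sparre Andersen and Spitzer \cite[XII.7 and XII.8]{Feller}:
\begin{align}
\Prob\{N_n^*=k\}&=u_kv_{n-k},\qquad 0\le k\le n,\label{eq:SA}\\
\sum_{n\ge0}u_ns^n=\frac1{1-\E s^{\sigma^*}}&=\exp\bigg(\sum_{n\ge1}\frac{s^n}n\Prob\{S_n\le0\}\bigg),\qquad0\le s<1.\label{eq:gf}
\end{align}
In this section we assume $v_1>0$, so that $v_n\ge v_1^n>0$ for all $n\in\N$.

Let $D_k\in\N_0\cup\{\infty\}$ be the number of positive terms of $S_1,S_2,\ldots$ that precede the $(k+1)$st nonpositive one. For $0\le k\le n$, we have $\{N_n^*\le k\}=\{D_k\ge n-k\}$, and \eqref{eq:SA} gives
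\begin{equation}\label{eq:basic}
U(k)v_n~\le~\Prob\{N_n^*\le k\}=\Prob\{D_k\ge n-k\}~\le~U(k)v_{n-k}.
\end{equation}

The sequence $(v_n)$ may decrease exponentially fast over long stretches, so no doubling property is available. The next lemma replaces it.

\begin{Lemma}\label{Lem:super}
If $0\le k\le\min(m,n)$, then $U(k)v_mv_n\le2v_{m+n-2k}$.
\end{Lemma}

\begin{proof}
Let $\theta$ be the time of the $(m-k)$th positive sum, with $\theta=0$ if $m=k$. Then $\{N_m^*\le k\}=\{\theta\le m\}$. On this event $S_\theta\ge0$, so every positive term of $(S_{\theta+i}-S_\theta)_{i\ge1}$ gives a positive term of the original walk. By the strong Markov property,
\[
\Prob\{N_m^*\le k\}\,\Prob\{N_n^*\le k\}\le\Prob\{N_{m+n}^*\le2k\}.
\]
Now \eqref{eq:basic} yields $U(k)^2v_mv_n\le U(2k)v_{m+n-2k}$. Finally, $U(2k)\le2U(k)$ because $(u_n)$ is nonincreasing.
\end{proof}

\subsection{Two-Dimensional Distributions}

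\begin{Lemma}\label{Lem:corr}
Let $0\le k\le m$, $k<l$ and $3l\le n$. Put $E:=\{N_m^*\le k\}$ and $\bar v:=v_{n-3l}$. Then
\[
\Prob(E\cap\{N_n^*\le l\})~\le~\Prob(E)U(l)\bar v+2\sqrt{2\,\Prob(E)U(k)\bar v}.
\]
\end{Lemma}

\begin{proof}
The event $E$ is determined by $D_k$. For a possible value $d$ of $D_k$, let $p(d):=\Prob\{D_l\ge n-l\mid D_k=d\}$.

If $d<\infty$, restart the walk at its $(k+1)$st nonpositive sum. Every nonpositive term of the restarted walk gives a nonpositive term of the original one. Hence $D_l\le d+D_l'$ with an independent copy $D_l'$ of $D_l$. By \eqref{eq:basic},
\[
p(d)\le U(l)v_{n-l-d}\qquad\text{for }d\le n-l.
\]
For $d\le l$, this is at most $U(l)\bar v$. For $l\le d\le n-2l$, it is at most $2\bar v/v_d$ by Lemma~\ref{Lem:super}. For $n-2l<d\le\infty$, we have $v_d\le\bar v$, so that $p(d)\le1\le2\bar v/v_d$. With $W:=v_{D_k}$, we obtain in all cases
\[
p(D_k)\le U(l)\bar v+\min(1,2\bar v/W)\le U(l)\bar v+\sqrt{2\bar v/W}.
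\]
By \eqref{eq:basic}, $\Prob\{D_k\ge d\}\le U(k)v_d$ for all $d\le\infty$. Thus $\Prob\{W\le z\}\le U(k)z$ for $z\ge0$. In particular $W>0$ a.s., and
\[
\E\big(W^{-1/2}\1_E\big)\le\int_0^\infty\min\big(\Prob(E),U(k)t^{-2}\big)\,{\rm d}t=2\sqrt{\Prob(E)U(k)}.
\]
Integrating the bound for $p(D_k)$ over $E$ proves the lemma.
\end{proof}

We apply this lemma along the levels $k_0:=0$ and $k_{j+1}:=\inf\{k:U(k)\ge4U(k_j)\}$. Since $u_k\le1\le U(k)$ and $U(k)/(k+1)$ is nonincreasing,
\begin{equation}\label{eq:levels}
4U(k_j)\le U(k_{j+1})\le5U(k_j)\quad\text{and}\quad k_{j+1}\ge4k_j+3
\end{equation}
whenever $k_{j+1}<\infty$. If the walk oscillates, then $\E\tau^*=\infty$ and all $k_j$ are finite.

\section{Proofs of the Main Results}\label{sec:proofs}

\subsection{Proofs of the Results on Ordinary Random Walks}

\begin{proof}[Proof of Theorem~\ref{Thm:bound}]
Denote the probability in question by $P$. By monotone convergence, we may assume that $g$ is bounded. We may also assume $g(\infty)\ge1$ and $v_1>0$, since otherwise $P=I(g)=0$.

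\smallskip\noindent
\underline{Upper bound.}
Suppose that $N_n^*<g(n)$ for some $n$. Then either $\sup_nN_n^*<g(\infty)$, or there is a last such $n$. By \eqref{eq:SA}, the first alternative has probability $A(g(\infty))v_\infty$. In the second, the last $n$ satisfies $g(n+1)=g(n)$ and $N_n^*<g(n)\le N_{n+1}^*$. As $N_n^*$ is nondecreasing, \eqref{eq:SA} gives
\begin{align*}
\Prob\{N_n^*<g(n)\le N_{n+1}^*\}&=\Prob\{N_n^*<g(n)\}-\Prob\{N_{n+1}^*<g(n)\}\\
&=\sum_{0\le i<g(n)}u_i\,\Prob\{\sigma^*=n-i+1\}.
\end{align*}
Summing over these $n$ and substituting $t=n-i$, we get
\[
P\le A(g(\infty))v_\infty+\sum_{t\ge0}\Prob\{\sigma^*=t+1\}\sum_{i\in M_t}u_i,
\]
where $M_t:=\{i\ge0:g(t+i)>i,\ g(t+i+1)=g(t+i)\}$.

The sequence $g(t+i)-i$, $i\ge0$, is nonincreasing and starts at $g(t)$. At each $i\in M_t$ it is positive and drops by one in the next step. Hence $\#M_t\le g(t)$. Since $(u_i)$ is nonincreasing, the inner sum is at most $A(g(t))$. This proves $P\le I(g)$.

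\smallskip\noindent
\underline{Lower bound.}
For $0\le k<g(\infty)$, let $n_k:=\min\{n:g(n)>k\}$. Then $1\le n_0<n_1<\ldots$,
\[
P=\Prob\bigg(\bigcup_{k<g(\infty)}\{N_{n_k}^*\le k\}\bigg)\qquad\text{and}\qquad I(g)=\sum_{k<g(\infty)}u_kv_{n_k}.
\]
Let $r$ be the last index with $k_r<g(\infty)$. For $0\le j\le r$, put $t_j:=n_{k_j}$ and $a_j:=U(k_j)v_{t_j}$, and let $a:=a_0+\ldots+a_r$. Grouping the terms with $k_j\le k<k_{j+1}$ shows that $I(g)\le4a$.

If $a_0\ge a/2$, then $P\ge v_{n_0}=a_0\ge I(g)/8$. So assume $a_0<a/2$ and define
\[
F_j:=\{N_{t_j}^*\le k_{j-1}\},\quad1\le j\le r,\qquad Y:=\sum_{j=1}^r\1_{F_j}.
\]
Then $P\ge\Prob\{Y>0\}$. By \eqref{eq:levels}, $t_j-t_{j-1}\ge k_j-k_{j-1}\ge3k_{j-1}$, and so
\[
U(k_{j-1})\,v_{t_j-3k_{j-1}}\le a_{j-1}.
\]
Together with \eqref{eq:basic} and \eqref{eq:levels}, this gives $a_j/5\le\Prob(F_j)\le a_{j-1}$. Hence $a/10\le\E Y\le a$.

For $i<j$, apply Lemma~\ref{Lem:corr} with $k=k_{i-1}$ and $l=k_{j-1}$. Since $U(k_{i-1})\le4^{i-j}U(k_{j-1})$,
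\[
\Prob(F_i\cap F_j)\le a_{i-1}a_{j-1}+2\sqrt2\cdot2^{i-j}\sqrt{a_{i-1}a_{j-1}}.
\]
Using $2\sqrt{a_{i-1}a_{j-1}}\le a_{i-1}+a_{j-1}$ and summing, we find $\E Y^2\le a+a^2+4\sqrt2\,a\le a^2+7a$. The second moment inequality of \cite{CE} now yields
\[
P\ge\frac{(\E Y)^2}{\E Y^2}\ge\frac a{100(a+7)}\ge\frac{I(g)}{100(I(g)+28)}\ge\frac{\min(1,I(g))}{3000}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:test}]
Here $\sigma^*<\infty$ a.s. The function $A$ is concave and $1$-Lipschitz with $A(0)=0$. In particular, \eqref{eq:t3} is equivalent to $I(g)=\infty$.

We begin with the last assertion. Since $n-N_n^*\to\infty$ a.s., Theorem~\ref{Thm:bound} for the boundary $(n-l)^+$ gives $1\le\E A((\sigma^*-l)^+)$ for every $l\in\N$. By dominated convergence, this is possible only if
\begin{equation}\label{eq:linear}
\E A(\sigma^*)=\infty.
\end{equation}

``\eqref{eq:t1}$\Rightarrow$\eqref{eq:t3}'': Suppose $I(g)<\infty$. By \eqref{eq:linear}, the nondecreasing sequence $l-g(l)$ is unbounded. The boundaries
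\[
g_l(n):=\min\big(g(n),(n-l+g(l))^+\big)
\]
therefore tend to $0$ pointwise as $l\to\infty$, while $g_l(n)=g(n)$ for $n\ge l$. By Theorem~\ref{Thm:bound} and dominated convergence,
\[
\Prob\{N_n^*<g(n)\text{ for some }n\ge l\}\le I(g_l)\to0.
\]

``\eqref{eq:t3}$\Rightarrow$\eqref{eq:t2}'': Clearly $g(\infty)=\infty$. For $r,l\in\N$, the boundary $\tilde g:=(\lfloor g/r\rfloor-l)^+$ vanishes on $[0,l]$. As $A(g(n))\le r(A(\tilde g(n))+l+1)$, we have $I(\tilde g)=\infty$. So, with probability at least $1/3000$, there is $n>l$ with $N_n^*<g(n)/r$. Letting $l\to\infty$, we see that $\liminf_nN_n^*/g(n)\le1/r$ with positive probability.

A permutation of finitely many increments changes $N_n^*$ by a bounded amount. By the Hewitt--Savage law, the lower limit is a.s.\ constant. Since $r$ was arbitrary, it is $0$.

The implication ``\eqref{eq:t2}$\Rightarrow$\eqref{eq:t1}'' is trivial.
\end{proof}

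\begin{proof}[Proof of Corollary~\ref{Cor:Spitzer}]
Let $\Lambda(n):=\exp(\sum_{k\le n}\Prob\{S_k\le0\}/k)$. At $s=1-1/n$, the function in \eqref{eq:gf} lies between $e^{-2}\Lambda(n)$ and $e^2\Lambda(n)$. Under the stated condition, it varies regularly in $1/(1-s)$ with index $\vartheta$ \cite[Sect.~8.9]{BGT}. Karamata's Tauberian theorem and the monotone density theorem give $A(n)\asymp\Lambda(n)$ and $v_n\asymp1/\Lambda(n)$, where $(v_n)$ varies regularly with index $-\vartheta$. Hence $\sum_{k>n}v_k/k\asymp v_n$. For nondecreasing $f\ge0$, summation by parts then shows that
\begin{equation}\label{eq:parts}
\E f(\sigma^*)<\infty\quad\text{iff}\quad\sum_{n\ge1}\frac{f(n)}{n\Lambda(n)}<\infty.
\end{equation}
Take $f=A\circ g$. Finally, \eqref{eq:reg} implies the hypothesis of the corollary by Kronecker's lemma, and it gives $\Lambda(n)\asymp n^\vartheta$.
\end{proof}

\subsection{Proofs of the Results on Perturbed Random Walks}

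\begin{proof}[Proof of Theorem~\ref{Thm:freq}]
Consider $N_n^*/n$ first. Only the oscillating case needs an argument. By Theorem~\ref{Thm:test}, the lower limit is $0$. The same theorem for $(-S_n)_{n\ge0}$ shows that the upper limit is $1$. As the increments of $N_n^*/n$ tend to $0$, every point of $[0,1]$ is a limit point.

The Kolmogorov--Rogozin inequality \cite[Chapter III]{Petrov} gives, for each $y>0$,
\begin{equation}\label{eq:conc}
\Prob\{|S_n|\le y\}=O(n^{-1/2}).
\end{equation}
Thus $\sum_nn^{-1}\1_{\{|S_n|\le y\}}<\infty$ and $\#\{k\le n:|S_k|\le y\}=o(n)$ a.s. The indicators of $\{T_k\le x\}$ and $\{S_{k-1}\le0\}$ agree unless $|S_{k-1}|\le y$ or $|\eta_k-x|>y$. Hence
\[
\limsup_{n\to\infty}|N_n(x)-N_n^*|/n\le\Prob\{|\eta-x|>y\}\quad\text{a.s.}
\]
It remains to let $y\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:PRW}]
Let $F$ be the distribution function of $\eta$. The sums $\Sigma_n:=\sum_{k=1}^nF(x-S_{k-1})$ diverge a.s.\ because the walk oscillates. L\'evy's extension of the Borel--Cantelli lemma \cite[Theorem 12.15]{Williams} therefore gives
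\begin{equation}\label{eq:BC}
N_n(x)/\Sigma_n\to1\quad\text{a.s.}
\end{equation}

(a) Let $C_0\ge1$ be the constant of Lemma~\ref{Lem:sup}. Fix $\varepsilon\in(0,1)$ and $y_0>|x|$ with $C_0\Prob\{|\eta|>y_0\}\le\varepsilon$. Define
\[
\psi(s):=\1_{\{s>0\}}\Prob\{\eta^->y_0,\ 2\eta^-\ge s\},\qquad Z_n:=\sum_{k=1}^n\psi(S_k)-\varepsilon N_n^*.
\]
Then
\[
|F(x-s)-\1_{\{s\le0\}}|\le\1_{\{|s|\le2y_0\}}+\psi(s)+\varepsilon\1_{\{s\le0\}}.
\]
By \eqref{eq:BC} and the last assertion of Lemma~\ref{Lem:sup}, it suffices to show that
\begin{equation}\label{eq:goal}
\limsup_{n\to\infty}Z_n/N_n^*\le4\varepsilon\quad\text{a.s.}
\end{equation}

\smallskip\noindent
\underline{Step 1: increments of $Z$.}
Let $\theta$ be a finite stopping time and $m\in\N_0$. Let $M$ be the supremum of $Z_n-Z_\theta$ over those $n\ge\theta$ for which at most $m$ of $S_{\theta+1},\ldots,S_n$ are positive. Observe that
\[
\psi(s)-\varepsilon\1_{\{s\le0\}}\le\int_{(y_0,\infty)}\big(\1_{\{0<s\le2y\}}-C_0\1_{\{s\le0\}}\big)\,\Prob\{\eta^-\in{\rm d}y\}.
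\]
For each $y$, the corresponding partial sums of the integrand are at most $m$. By Lemma~\ref{Lem:sup} with $z=y$, their supremum has conditional mean at most $C_0J(y)$, given the $\sigma$-field $\mathcal F_\theta$ of the walk up to time $\theta$. Thus $\E(M\mid\mathcal F_\theta)\le C_0h(m)$. If $h$ is bounded, then $\sup_nZ_n<\infty$ a.s.\ and \eqref{eq:goal} follows. So let $h$ be unbounded.

Put $w:=2C_0h(m)$. Apply Markov's inequality at the successive times at which $Z$ has gained at least $w$. As the increments of $Z$ are at most $1$, we get $\Prob\{M\ge i(w+1)\mid\mathcal F_\theta\}\le2^{-i}$ for $i\in\N$. Hence, for an absolute constant $c>0$,
\begin{equation}\label{eq:exp}
\Prob\{M>\lambda h(m)\mid\mathcal F_\theta\}\le2e^{-c\lambda},\qquad\lambda>0.
\end{equation}

\smallskip\noindent
\underline{Step 2: blocks.}
Let $m_{-1}:=0$ and $m_i:=\max\{m:h(m)\le2^i\}$ for $i\ge0$. Let $\theta_i$ be the time of the $m_{i-1}$th positive sum, with $\theta_i=0$ if $m_{i-1}=0$. Put
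\[
K_i:=N^*_{\theta_i},\qquad M_i:=\max_{\theta_i\le n\le\theta_{i+1}}(Z_n-Z_{\theta_i}).
\]
By \eqref{eq:basic} and \eqref{eq:exp},
\begin{equation}\label{eq:blocks}
\begin{split}
\Prob\{K_i\le k\}=\Prob\{D_k\ge m_{i-1}\}&\le U(k)\,\Prob\{h(\sigma^*)>2^{i-1}\},\\
\Prob\{M_i>\lambda2^i\mid\mathcal F_{\theta_i}\}&\le2e^{-c\lambda}.
\end{split}
\end{equation}
For $j$ with $\varepsilon k_j\ge1$, let $i(j)$ be the largest $i$ with $2^i\le\varepsilon k_j$, and put
\[
B_j:=\{K_{i(j)+1}\le k_{j+1}\}\cup\bigcup_{r=0}^{i(j)}\big\{K_{i(j)-r}\le k_{j+1},\ M_{i(j)-r}>2^{i(j)-r/2}\big\}.
\]
Suppose that $B_j$ does not occur and that $k_j\le N_n^*\le k_{j+1}$. Then every block that has started by time $n$ has an index $i\le i(j)$ and satisfies $K_i\le k_{j+1}$. Consequently,
\[
Z_n\le\sum_{r\ge0}2^{i(j)-r/2}\le4\varepsilon N_n^*.
\]

It remains to check that $\sum_j\Prob(B_j)<\infty$. By \eqref{eq:blocks}, with an absolute constant $C$,
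\[
\Prob(B_j)\le C\sum_{r\ge-1}e^{-c2^{r/2}}\,U(k_{j+1})\,\Prob\{k_j<2^{r+2}h(\sigma^*)/\varepsilon\}.
\]
By \eqref{eq:levels}, $\sum_{j:k_j<t}U(k_{j+1})\le7A(t+1)$ for $t>0$. Using the concavity of $A$, we arrive at
\[
\sum_j\Prob(B_j)\le\frac{7C}\varepsilon\,\E A(h(\sigma^*))\sum_{r\ge-1}2^{r+3}e^{-c2^{r/2}}<\infty.
\]
This proves \eqref{eq:goal}.

\smallskip
(b) We have $J(y)\le C(1+y^2)$ with $C$ depending on the law of $\xi$. Hence
\[
h(n)\le1+C(1+n^{1/2})+n\,\Prob\{\eta^->n^{1/4}\}.
\]
Thus \eqref{eq:eta} implies $\sum_nh(n)^\vartheta n^{-1-\vartheta}<\infty$. Since $A(n)\asymp\Lambda(n)\asymp n^\vartheta$, it follows from \eqref{eq:parts} that part (a) applies.

Now let \eqref{eq:eta} fail, and consider the boundary
\[
g(n):=\bigg\lfloor\sum_{k=1}^n\Prob\{\eta^->k^{1/\delta}\}\bigg\rfloor\ge n\,\Prob\{\eta^->n^{1/\delta}\}-1.
\]
By Corollary~\ref{Cor:Spitzer} and Theorem~\ref{Thm:test}, $g(\infty)=\infty$ and $\liminf_nN_n^*/g(n)=0$ a.s. The Marcinkiewicz--Zygmund law shows that a.s.\ $S_{k-1}-x\le k^{1/\delta}$ for all large $k$. So $\Sigma_n\ge g(n)-O(1)$, and \eqref{eq:BC} gives $\liminf_nN_n(x)/g(n)\ge1$ a.s. Therefore $\limsup_nN_n(x)/N_n^*=\infty$ a.s.
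\end{proof}

\subsection{Proof of the Result on L\'evy Processes}

\begin{proof}[Proof of Theorem~\ref{Thm:Levy}]
By regularity, neither $X$ nor its descending ladder time process is compound Poisson. Hence their resolvent measures have no atoms \cite[Proposition I.15]{Bertoin}. In particular, $\Prob\{X_t=0\}=0$ for a.e.\ $t$, and $\cU$ is continuous with $\cU(0)=0$.

\smallskip\noindent
\underline{Step 1: discretization.}
Let $\gamma:[0,\infty]\to\R$ be nondecreasing, $1$-Lipschitz and eventually constant, with $\gamma(0)<0$. Put $\mathcal I(\gamma):=\int_{(0,\infty]}\cU(\gamma(t)^+)\,\Pi({\rm d}t)$. We claim that
\begin{equation}\label{eq:Lbound}
\tfrac1{3000}\min(1,\mathcal I(\gamma))\le\Prob\{\Gamma(t)\le\gamma(t)\text{ for some }t\}\le\mathcal I(\gamma).
\end{equation}

Mark the quantities belonging to the walk $(X_{n\delta})_{n\ge0}$ with an index $\delta$. Let $g_\delta(n):=\lfloor\gamma(n\delta)^+/\delta\rfloor$, which is a boundary, and $c_\delta:=\sum_nu_{\delta,n}e^{-n\delta}$. The function $t\mapsto\Prob\{X_t\le0\}$ is bounded and a.e.\ continuous. So \eqref{eq:gf} and the convergence of Riemann sums give, as $\delta\downarrow0$,
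\[
\frac{c_\delta}{\sum_nu_{\delta,n}e^{-qn\delta}}=c_\delta\,\E\big(1-e^{-q\delta\sigma_\delta^*}\big)\to\kappa(q),\qquad q>0.
\]
By the continuity theorem for Laplace transforms and by monotonicity, $A_\delta(y/\delta)/c_\delta\to\cU(y)$ locally uniformly. Likewise, $c_\delta\Prob\{\delta\sigma_\delta^*>t\}\to\Pi((t,\infty])$ at all continuity points $t>0$. The function $\cU(\gamma^+)$ is continuous, vanishes near $0$ and is eventually constant. Therefore $I_\delta(g_\delta)\to\mathcal I(\gamma)$.

Almost surely, $s\mapsto\1_{\{X_s\le0\}}$ is a.e.\ continuous, so $\delta N^*_{\delta,\lfloor t/\delta\rfloor}\to\Gamma(t)$ locally uniformly. Hence every limit point of $\Prob\{N^*_{\delta,n}<g_\delta(n)\text{ for some }n\}$ lies between
\[
\Prob\{\Gamma(t)<\gamma(t)\text{ for some }t\}\quad\text{and}\quad\Prob\{\Gamma(t)\le\gamma(t)\text{ for some }t\}.
\]
Theorem~\ref{Thm:bound} now gives the lower bound in \eqref{eq:Lbound}. For the upper bound, apply the same argument to $\gamma+\varepsilon$ and let $\varepsilon\downarrow0$.

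\smallskip\noindent
\underline{Step 2: the test.}
Set $g(0):=0$ and fix $b\in(0,1]$. Take $\gamma(t)=\min(g(t\wedge b),t-a)$ in \eqref{eq:Lbound} and let $a\downarrow0$. Since $g(t)<t$ for $t>0$, we obtain
\[
\tfrac1{3000}\min(1,\mathcal I_b)\le\Prob\{\Gamma(t)\le g(t)\text{ for some }t\in(0,b]\}\le\mathcal I_b,
\]
where $\mathcal I_b:=\int_{(0,\infty]}\cU(g(t\wedge b))\,\Pi({\rm d}t)$. If the integral in the theorem is finite, then $\mathcal I_b\to0$ as $b\downarrow0$. Otherwise $\mathcal I_b=\infty$ for all $b$. The event in question then has positive probability, and hence probability one by Blumenthal's law.

Finally, $\Gamma(b)<b$ a.s.\ by regularity for $(0,\infty)$. Taking $\gamma(t)=(t\wedge b)-a$ and letting $a\downarrow0$ shows that $\int\cU(t\wedge b)\,\Pi({\rm d}t)\ge1$ for all $b>0$. By dominated convergence, this forces $\int_{(0,1]}\cU(t)\,\Pi({\rm d}t)=\infty$. As $\cU$ is subadditive, the integral diverges for every $g(t)=\varepsilon t$ with $0<\varepsilon<1$. So the lower limit of $\Gamma(t)/t$ is $0$. Passing to $-X$ gives the upper limit.
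\end{proof}

\section{Appendix: Auxiliary Results}

Throughout this section the walk oscillates. Let $V^+$ and $V^-$ be the renewal functions of $S_{\tau^*}$ and $-S_{\sigma^*}$, including the renewal at the origin.

\subsection{Estimates from Classical Random Walk Theory}

Part (a) of the next lemma goes back to Pruitt \cite{Pruitt}, part (b) has a known analogue for L\'evy processes \cite{Grzywny}, and part (c) is standard. The proofs are short, so we give them.

\begin{Lemma}\label{Lem:classical}
For every $z>0$:
\begin{itemize}
\item[(a)] $\Prob\{\max_{k\le J(z)/8}|S_k|>z\}\le1/2$;
\item[(b)] $V^+(5z)V^-(5z)\le1500\,J(z)$;
\item[(c)] $\sum_{n\ge0}\Prob\{S_n\in H,\ \min_{k\le n}S_k\ge-z\}\le V^-(z)V^+(l)$ for every interval $H$ of length $l$.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) Let $n:=\lfloor J(z)/8\rfloor$. The first $n$ partial sums of the $\xi_k\1_{\{|\xi_k|\le z\}}$ have means of modulus at most $z/8$. By Kolmogorov's inequality, the probability is at most $n\Prob\{|\xi|>z\}+2nz^{-2}\E\xi^2\1_{\{|\xi|\le z\}}\le2n/J(z)$.

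(b) The renewal function $V$ of a random variable $\zeta\ge0$ satisfies $V(r)\le2r/\E\min(\zeta,r)$, see \cite{Erickson}. Thus, for $|t|\le1/z$,
\[
|1-\E e^{it\zeta}|\le z^{-1}\E\min(\zeta,5z)\le10/V(5z).
\]
Let $\phi(t):=\E e^{it\xi}$ and $\Phi:=\sup_{|t|\le1/z}|1-\phi(t)|$. The Wiener--Hopf factorization $1-\phi(t)=(1-\E e^{itS_{\tau^*}})(1-\E e^{itS_{\sigma^*}})$, see \cite[XVIII.3]{Feller}, gives $\Phi\le100/(V^+(5z)V^-(5z))$.

On the other hand, $1-t^{-1}\sin t\ge\min(1,t^2)/7$. Averaging ${\rm Re}(1-\phi)$ over $[0,1/z]$ therefore yields $\E\min(1,\xi^2/z^2)\le7\Phi$. Also,
\[
\big|z^{-1}\E\xi\1_{\{|\xi|\le z\}}-{\rm Im}\,\phi(1/z)\big|\le\E\min(1,\xi^2/z^2).
\]
Hence $1/J(z)\le15\Phi$.

(c) Split the path at its last minimum, which is a weakly descending ladder point. By duality, $\sum_{n\ge0}\Prob\{\sigma^*>n,\ S_n\in\cdot\}$ is the renewal measure of $S_{\tau^*}$. This measure gives mass at most $V^+(l)$ to each translate of $H$.
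\end{proof}

\subsection{Visits to an Interval and Visits to a Half-Line}

\begin{Lemma}\label{Lem:sup}
There is an absolute constant $C_0\ge1$ such that, for all $0<y\le z$ and $s\in\R$, with $\beta:=C_0V^+(4y)/V^+(5z)\le C_0$,
\[
\E\sup_{n\ge0}\sum_{k=1}^n\big(\1_{\{|s+S_k|\le2y\}}-\beta\1_{\{s+S_k\le0\}}\big)\le C_0J(z).
\]
Consequently, $\#\{k\le n:|S_k|\le2y\}=o(N_n^*)$ a.s.\ for every $y>0$.
\end{Lemma}

\begin{proof}
Put $H:=[-2y,2y]$, $b:=V^-(5z)V^+(4y)\ge1$ and $l:=\lfloor J(z)/8\rfloor+1$. By Lemma~\ref{Lem:classical}(b), $b\le1500\,J(z)$, and $\beta l\ge20b$ if $C_0$ is large enough.

Start the walk anywhere and count visits from time $1$ on. By Lemma~\ref{Lem:classical}(c), applied at the first visit to $H$, the mean number of visits to $H$ before the first entrance to $(-\infty,-3z)$ is at most $b$. So this number is less than $4b$ with probability at least $3/4$. By Lemma~\ref{Lem:classical}(a), with conditional probability at least $1/2$ the entrance begins a run of $l$ positions below $-2z$.

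Now cut the path $(s+S_k)_{k\ge1}$ into cycles. A cycle ends as soon as it contains $\lceil4b\rceil$ visits to $H$ or $l$ visits to $(-\infty,0]$. Let $\chi_i$ indicate that the $i$th cycle contains $l$ visits to $(-\infty,0]$. By the preceding paragraph, $\chi_i=1$ with conditional probability at least $3/8$ given the earlier cycles. Since $\lceil4b\rceil\le5b$, the supremum in the lemma is at most
\[
5b\bigg(1+\sup_{m\ge0}\sum_{i=1}^m(1-4\chi_i)\bigg).
\]
The summands are bounded and have conditional mean at most $-1/2$. So $\exp(\lambda\sum_{i\le m}(1-4\chi_i))$ is a supermartingale for some absolute $\lambda>0$, and the last supremum has mean at most $1/\lambda$. This proves the inequality.

For $s=0$, the inequality shows that $\limsup_n\#\{k\le n:|S_k|\le2y\}/N_n^*\le\beta$ a.s. Since $V^+$ is unbounded, $\beta\to0$ as $z\to\infty$.
\end{proof}

\end{document}
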